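# Measure Separable Compact Spaces and Forcing Axioms

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $MS$ be the class of compact spaces all of whose Radon measures are separable. Džamonja and Kunen used a Suslin tree to show that a ccc forcing can take a space out of $MS$. We determine which forcings preserve $MS$. We then prove that preservation of $MS$ by all ccc, all proper, and all stationary set preserving forcings is equivalent to $MA(\omega_1)$, $PFA$, and Martin's Maximum, respectively. For spaces of weight $\omega_1$, one obtains the bounded forms of these axioms.

We also remove compactness and scatteredness from their theorem on non-regular measures. Unless there is a real-valued measurable cardinal $\le\mathfrak c$, every finite Borel measure on a linearly ordered space, or even on a monotonically normal space, is separable.

## §0. Introduction.

A compact space which contains a copy of $2^{\omega_1}$ carries a non-separable Radon measure. Džamonja and Kunen [5] studied the class $MS$ of compact spaces which carry no such measure. They proved that if $T$ is a Suslin tree, then some Corson compact space in $MS$ acquires a copy of $2^{\omega_1}$ after forcing with $T$ ([5], Theorem 4.0). They also noted that a forcing with precaliber $\omega_1$ cannot do this, so some hypothesis is needed for a ccc example. Here we find the exact hypothesis, both for ccc forcing and for two larger classes.

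We first fix the terminology. Spaces are Hausdorff and measures are finite. A measure $\mu$ is *separable* iff $L^1(\mu)$ is separable. A compact space is *Corson* iff it embeds in a $\Sigma$-product of unit intervals.

If $X$ is compact in the ground model $V$, then, as in §3 of [5], $\Phi(X)$ is the compactification of $X$ in $V[G]$ determined by the functions in $C(X)^V$. We use two facts from that section. The extensions of these functions are norm dense in $C(\Phi(X))$. Also, if $X$ is closed in $2^I$, then $\Phi(X)$ is the closure of $X$ in the $2^I$ of $V[G]$.

**Definition.** A forcing *preserves $MS$* iff, for each $X\in MS$, every condition forces that $\Phi(X)\in MS$.

The *forcing axiom* for a class $\Gamma$ says that any $\omega_1$ dense subsets of any $\mathbb P\in\Gamma$ are met by a filter. The *bounded* axiom [8] says this for $\omega_1$ maximal antichains, each of size $\le\omega_1$, in the Boolean completion of $\mathbb P$. We consider three classes:

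| $\Gamma$ | forcing axiom | bounded axiom |
|---|---|---|
| ccc | $MA(\omega_1)$ | $MA(\omega_1)$ |
| proper | $PFA$ | $BPFA$ |
| preserving stationary subsets of $\omega_1$ | $MM$ | $BMM$ |

Each of them is closed under Boolean completion, restriction to a condition, and iteration with a ccc forcing. For standard facts on forcing, see [9,11]. Our main result is:

**Theorem 0.0.** For each of these classes $\Gamma$, the following are equivalent.

1. The forcing axiom for $\Gamma$ holds.
2. Every forcing in $\Gamma$ preserves $MS$.
3. There are no Corson compact $X\in MS$ and $\mathbb P\in\Gamma$ such that $\mathbb P$ forces $\Phi(X)$ to contain a copy of $2^{\omega_1}$.

When restricted to spaces of weight $\le\omega_1$, each of (2) and (3) is equivalent to the bounded axiom for $\Gamma$.

So the Suslin tree hypothesis of [5] can be weakened to $\neg MA(\omega_1)$, and no further. The theorem also shows that preservation of $MS$ by proper forcing has large cardinal strength.

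The work lies in deriving the axioms from (3). The prototype for such results is the theorem of Todorčević and Veličković [15] that $MA(\omega_1)$ holds iff every uncountable ccc poset has an uncountable centered subset. Peng [13] showed that it is enough for every ccc poset to have property $K_3$. The ccc case of Theorem 0.0 can be deduced from his theorem and §2 below, although our proof uses neither of these theorems. Beyond ccc, the closest result we know is due to Fuchs [7], who characterizes bounded forcing axioms by preservation of Aronszajn trees. That characterization is for forcings which add no reals. For the structure of $MS$ under $MA(\omega_1)$, see Fremlin [6]: a compact space is then outside $MS$ iff it maps onto $[0,1]^{\omega_1}$.

In §1, which is independent of the rest, we strengthen Theorem 1.1 of [5] on non-regular measures. In §2, we characterize the individual forcings which preserve $MS$. In §3, we construct an example from a failure of a bounded axiom, and in §4, from a failure of $PFA$ or $MM$.

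## §1. Borel Measures on Ordered and Monotonically Normal Spaces.

By Theorem 1.1 of [5], some compact scattered linearly ordered space has a non-separable Borel measure iff there is a real-valued measurable cardinal $\le\mathfrak c$. We extend this to a much larger class of spaces.

A *GO-space* is a space with a linear order for which the open convex sets form a base. A space is *monotonically normal* iff one can assign to each open $U$ and $x\in U$ an open $H(x,U)$, with $x\in H(x,U)\subseteq U$, so that
$$H(x,U)\cap H(y,U')\ne\emptyset\quad\Longrightarrow\quad x\in U'\ \text{ or }\ y\in U .$$
This property is hereditary, and all metric spaces and GO-spaces have it. Brandsma and van Mill [3] proved that compact monotonically normal spaces are in $MS$. For arbitrary Borel measures we have:

**Theorem 1.0.** Some monotonically normal space has a non-separable Borel measure iff there is a real-valued measurable cardinal $\le\mathfrak c$.

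One direction is in [5]. For the other, we begin with a lemma of $ZFC$.

**Lemma 1.1.** Let $\mu$ be a non-separable probability measure on $X$, and let $\mathcal U$ be a family of measurable sets which $\sigma$-generates the measure algebra. For $U\in\mathcal U$, let $F_k(U)$ $(k\ge1)$ be measurable subsets of $U$ which cover $U$ up to a null set. Then there is a $k$ such that for every $n$ there are $U_1,\dots,U_n\in\mathcal U$ with
$$\mu\Big(\bigcap_{i\in s}F_k(U_i)\cap\bigcap_{i\notin s}(X\setminus U_i)\Big)>0\qquad\text{for all } s\subseteq\{1,\dots,n\}.$$

**Proof.** We choose $U_\alpha\in\mathcal U$ for $\alpha<\omega_1$. Let $\mathcal B_\alpha$ be the countable algebra generated by all $U_\beta$ and $F_k(U_\beta)$ with $\beta<\alpha$, and let $\Sigma_\alpha$ be the $\sigma$-algebra it generates. By non-separability, we may take $U_\alpha$ not equal a.e. to any member of $\Sigma_\alpha$.

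The conditional probability $\mu(U_\alpha\mid\Sigma_\alpha)$ is then strictly between $0$ and $1$ on a set of positive measure. So there are $k$, a rational $c\in(0,1)$, and $B_\alpha\in\Sigma_\alpha$ with $\mu(B_\alpha)>c$, such that
$$\mu(F_k(U_\alpha)\mid\Sigma_\alpha)>c\quad\text{and}\quad\mu(X\setminus U_\alpha\mid\Sigma_\alpha)>c\qquad\text{on }B_\alpha .$$
Fix a stationary set $S$ of limit ordinals on which $k$ and $c$ are constant.

Given $n$, take $\epsilon>0$ with $(n+1)\epsilon<c^{n+1}$. For $\alpha\in S$, approximate $B_\alpha$ within $\epsilon$ by a member of $\mathcal B_\alpha=\bigcup_{\beta<\alpha}\mathcal B_\beta$. Pressing down gives $\alpha_1<\dots<\alpha_n$ in $S$ and $B\in\mathcal B_{\alpha_1}$ with $\mu(B\,\triangle\,B_{\alpha_i})<\epsilon$ for all $i$.

If $Z\subseteq B$ and $Z\in\Sigma_{\alpha_i}$, then both $Z\cap F_k(U_{\alpha_i})$ and $Z\setminus U_{\alpha_i}$ lie in $\Sigma_{\alpha_i+1}$ and have measure at least $c\mu(Z)-\epsilon$. Apply this $n$ times, starting with $Z=B$. Each of the required intersections for $U_{\alpha_1},\dots,U_{\alpha_n}$ has measure at least $c^{n+1}-(n+1)\epsilon>0$. ★

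For the rest of this section, assume that there is no real-valued measurable cardinal $\le\mathfrak c$.

Given a Borel measure $\mu$, call a disjoint family $\mathcal W$ of open sets *indivisible* iff $\mu(\bigcup\mathcal W)>0$ and the union of each subfamily has measure $0$ or $\mu(\bigcup\mathcal W)$. For any disjoint open family $\mathcal W$, the measure $\mathcal W'\mapsto\mu(\bigcup\mathcal W')$ is defined on all subsets of $\mathcal W$. By Ulam's theorem and our assumption, it is purely atomic. Hence $\bigcup\mathcal W$ is covered, up to a null set, by the unions of countably many indivisible subfamilies.

**Lemma 1.2.** Every Borel measure on a GO-space is separable.

**Proof.** Let $\mathcal U$ consist of the unions of indivisible families of open convex sets. Every open set is the disjoint union of its convex components, which are open, so $\mathcal U$ generates the measure algebra. Suppose the measure is non-separable. Apply Lemma 1.1, with $F_k(U)=U$ and $n=3$, to get $U_i=\bigcup\mathcal W_i$ for $i=1,2,3$.

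Let $\mathcal W_i'$ consist of those members of $\mathcal W_i$ which are contained in $\bigcup_{j\ne i}U_j$. Among three convex sets with a common point, one is contained in the union of the other two. So the three sets $\bigcup\mathcal W'_i$ cover $U_1\cap U_2\cap U_3$, and one of them has positive measure. For this $i$, indivisibility implies that $U_i\setminus\bigcup_{j\neq i}U_j$ is null. This contradicts the choice of the $U_i$. ★

To pass to the general case, we use a theorem of Balogh and Rudin [2]: *for each open cover of a monotonically normal space, there is a $\sigma$-disjoint family of open sets, each contained in a member of the cover, whose union has as its complement the union of a discrete family of closed sets homeomorphic to stationary subsets of regular uncountable cardinals.* This complement is a topological sum of GO-spaces, and hence is a GO-space.

**Proof of Theorem 1.0.** Suppose $\mu$ is a non-separable Borel measure on the monotonically normal space $X$. By Maharam's theorem, we may pass to a Borel subspace and assume that $\mu$ is non-separable on every Borel set of positive measure. We may also assume $\mu(X)=1$. By Lemma 1.2, every Borel subspace which is a GO-space is null.

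Fix an open $U$. Call a Borel $A\subseteq U$ *$k$-large in $U$* iff there is an indivisible $\mathcal W$, with $\mu(\bigcup\mathcal W)>1/k$, each member of which is contained in $H(x,U)$ for some $x\in A$. When an indivisible family is split into countably many parts, one part has full measure. Therefore the sets which are not $k$-large form a $\sigma$-ideal. Let $N_k$ be a member of this ideal of maximal measure, and let $F_k(U)=U\setminus N_k$. Every Borel subset of $F_k(U)$ of positive measure is then $k$-large in $U$.

We check that $A=\bigcap_kN_k$ is null. If not, apply the Balogh–Rudin theorem to the space $\bigcup_{x\in A}H(x,U)$, covered by these $H(x,U)$. The remainder is null, so one of the countably many disjoint families has a union of positive measure. An indivisible subfamily of it shows that $A$ is $k$-large for some $k$, which is impossible since $A\subseteq N_k$.

Now apply Lemma 1.1 to the family of all open sets, taking $n=k$. Each $A_i=F_k(U_i)\setminus\bigcup_{j\ne i}U_j$ has positive measure, so it is $k$-large in $U_i$. Thus each of the $k$ open sets $\bigcup_{x\in A_i}H(x,U_i)$ has measure greater than $1/k$. By monotone normality these sets are pairwise disjoint, a contradiction. ★

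## §2. Forcings Which Preserve $MS$.

All our examples will be adequate compacta in the sense of Talagrand [14]. For related constructions of Corson compacta, see [1,12].

Let $\mathcal A$ be a *hereditary family* on a set $I$, that is, a non-empty family of finite subsets of $I$ which is closed under subsets. Call $J\subseteq I$ *homogeneous* iff all its finite subsets are in $\mathcal A$. The homogeneous sets form a closed subspace $X(\mathcal A)$ of $\mathcal P(I)=2^I$. For $i\in I$, let $C_i$ be the clopen set $\{J\in X(\mathcal A):i\in J\}$.

Call $\mathcal A$ *thin* iff each Radon measure on $X(\mathcal A)$ gives positive measure to $C_i$ for only countably many $i$.

**Lemma 2.0.** Let $\mathcal A$ be a hereditary family on $I$.

a. If $\mathcal A$ is thin, then $X(\mathcal A)$ is a Corson compact space in $MS$.

b. In any extension with an uncountable homogeneous set, $\Phi(X(\mathcal A))$ contains a copy of $2^{\omega_1}$.

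c. If, for some $n$, there is no uncountable $J\subseteq I$ with $[J]^{\le n}\subseteq\mathcal A$, then $\mathcal A$ is thin.

**Proof.** For (a), thinness applied to point masses shows that all homogeneous sets are countable, so the space is Corson. Given a Radon $\mu$, let $K=\{i:\mu(C_i)>0\}$. By regularity, $\bigcup_{i\notin K}C_i$ is null. So $\mu$ lives on the compact metrizable space $X(\mathcal A)\cap\mathcal P(K)$, and is separable.

For (b), if $J$ is homogeneous, then the closure of $\mathcal A$ in $2^I$ contains $\mathcal P(J)$.

For (c), we use the theorem of Dow and Steprāns [4] that the measure algebra of $2^{\mathfrak c}$ is $\sigma$-$n$-linked for every $n$. Any probability algebra with $\omega_1$ generators embeds in this one. So, if uncountably many $C_i$ have positive measure, there is an uncountable $J$ such that any $n$ of the $C_i$ $(i\in J)$ have a common point. Then $[J]^{\le n}\subseteq\mathcal A$. ★

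**Theorem 2.1.** For a complete Boolean algebra $\mathbb B$, the following are equivalent.

1. $\mathbb B$ preserves $MS$.
2. There is no Corson compact $X\in MS$ such that some condition forces $\Phi(X)$ to contain a copy of $2^{\omega_1}$.
3. Whenever $b_i\in\mathbb B$ $(i\in I)$ and some condition forces $\{i:b_i\in\dot G\}$ to be uncountable, there is a finitely additive probability $m$ on $\mathbb B$ with $m(b_i)>0$ for uncountably many $i$.

To preserve $MS$ for spaces of weight $\le\omega_1$, it suffices that (3) hold for $|I|\le\omega_1$.

**Proof.** Clearly (1) implies (2).

Suppose that the $b_i$ $(i\in I)$ refute (3). Let $\mathcal A$ consist of the finite $F\subseteq I$ with $\bigwedge_{i\in F}b_i>0$. Some condition forces that there is an uncountable homogeneous set. By Lemma 2.0, we refute (2) once we show that $\mathcal A$ is thin.

Let $Z$ be the set of pairs $(J,u)$ such that $J\in X(\mathcal A)$ and $u$ is an ultrafilter on $\mathbb B$ containing $b_i$ for all $i\in J$. This is a closed subset of the product of $X(\mathcal A)$ and the Stone space of $\mathbb B$, and it projects onto $X(\mathcal A)$. Hence each Radon probability $\mu$ on $X(\mathcal A)$ lifts to a Radon probability on $Z$. Projecting the lift to the Stone space gives a finitely additive probability $m$ on $\mathbb B$ with $m(b_i)\ge\mu(C_i)$ for all $i$. So $\mathcal A$ is thin.

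Now assume (3). Let $X$ be compact, and suppose some condition forces $\Phi(X)\notin MS$. We show that $X\notin MS$. Let $I$ be a norm dense subset of the unit ball of $C(X)$. If $X$ has weight $\le\omega_1$, we may take $|I|\le\omega_1$. In the extension, $I$ is dense in the unit ball of $C(\Phi(X))$. So there are a rational $\epsilon>0$, a name $\dot\mu$ for a Radon probability on $\Phi(X)$, and a name $\dot E$ for a subset of $I$ which is $\epsilon$-separated in $L^1(\dot\mu)$, such that some condition forces $\dot E$ to be uncountable.

Apply (3) to the Boolean values $b_f=[\![f\in\dot E]\!]$. We get $m$, a $\delta>0$, and an uncountable $K\subseteq I$ with $m(b_f)>\delta$ for all $f\in K$.

Names for bounded reals correspond to continuous functions on the Stone space of $\mathbb B$, so they may be integrated against $m$. The positive functional
$$h\mapsto\int\Big(\int h\,d\dot\mu\Big)dm\qquad(h\in C(X))$$
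defines in $V$ a Radon probability $\nu$ on $X$. For distinct $f,f'\in K$,
$$\int|f-f'|\,d\nu\ \ge\ \epsilon\, m(b_f\wedge b_{f'}) .$$
By the Cauchy–Schwarz inequality, every infinite subset of $K$ contains distinct $f,f'$ with $m(b_f\wedge b_{f'})>\delta^2/2$. So every infinite subset of $K$ has diameter greater than $\epsilon\delta^2/2$ in $L^1(\nu)$. Since $K$ is uncountable, $\nu$ is non-separable. ★

We shall often use the following standard fact. Given an uncountable indexed family of conditions in a ccc forcing, some condition forces that the generic filter contains them for uncountably many indices.

By Kelley [10], a set of conditions has positive intersection number iff some finitely additive probability on the completion is bounded away from $0$ on it. So Theorem 2.1 gives:

**Corollary 2.2.** A ccc forcing preserves $MS$ iff each uncountable set of conditions has an uncountable subset with positive intersection number. In particular, every measure algebra preserves $MS$.

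We also obtain the easy half of Theorem 0.0.

**Corollary 2.3.** Let $\Gamma$ be one of the three classes. The forcing axiom for $\Gamma$ implies that every forcing in $\Gamma$ preserves $MS$. The bounded axiom implies this for spaces of weight $\le\omega_1$.

**Proof.** We verify (3) of Theorem 2.1. Work below a condition which forces that $\dot f:\omega_1\to I$ is 1–1 and that $b_{\dot f(\alpha)}\in\dot G$ for all $\alpha$. For each $\alpha$, the non-zero values $[\![\dot f(\alpha)=i]\!]$ form a maximal antichain of size $\le|I|$. An ultrafilter meeting all these antichains contains $b_i$ for uncountably many $i$. Let $m$ be its two-valued measure. ★

## §3. Destroying Membership in $MS$ at Weight $\omega_1$.

By Lemma 2.0, it remains to turn a failure of a forcing axiom into a thin family for which an uncountable homogeneous set can be forced. We first put the failure in a convenient form. A set of conditions is *linked* iff its members are pairwise compatible.

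**Lemma 3.0.** If some $\omega_1$ dense subsets of $\mathbb P$ are met by no filter, then there are maximal antichains $A_\xi$ $(\xi<\omega_1)$ such that no linked set meets them all. If the bounded axiom fails for $\mathbb P$, then there are such antichains, of size $\le\omega_1$, in the completion of $\mathbb P$.

**Proof.** Choose a maximal antichain inside each dense set. Enlarge this family, keeping its size $\le\omega_1$, so that any two members have a common refinement in the family. In the bounded case, start with the given antichains and refine by taking non-zero meets.

Suppose the $a_\xi\in A_\xi$ are pairwise compatible. Then $a_\zeta\le a_\xi$ whenever $A_\zeta$ refines $A_\xi$. So the $a_\xi$ generate a filter meeting the original sets, a contradiction. ★

A *system* is a non-empty set $\mathcal C$ of finite partial functions from $\omega_1$ to $\omega_1$ which is closed under restrictions. A *solution* of $\mathcal C$ is a $g:\omega_1\to\omega_1$ all of whose finite restrictions are in $\mathcal C$.

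The next lemma converts solutions into uncountable homogeneous sets. The device of controlling the splitting levels of a finite set of reals comes from [15].

**Lemma 3.1.** For each system $\mathcal C$ there is a hereditary family $\mathcal A$ on $\omega_1$ such that the following hold in every forcing extension with the same $\omega_1$.

a. If there is an uncountable homogeneous set, then $\mathcal C$ has a solution.

b. If $\mathcal C$ has a solution, then some $\sigma$-linked forcing adds an uncountable homogeneous set.

**Proof.** Fix distinct $x_\beta\in2^\omega$ for $\beta<\omega_1$, and write each $\beta$ as an increasing union of finite sets $E_\beta^n$ $(n<\omega)$. For $F\subseteq\omega_1$, let
$$\Delta(F)=\big\{\min\{n:x_\alpha(n)\ne x_\beta(n)\}:\alpha,\beta\in F,\ \alpha\ne\beta\big\},$$
and let $f_F$ be the increasing enumeration of $\Delta(F)$. If $F$ is infinite, so is $\Delta(F)$.

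Put a finite $F$ in $\mathcal A$ iff there is a $\sigma\in\mathcal C$ such that
$$\sigma(\xi)\text{ is defined and lies in }E_\beta^{f_F(n)}\qquad\text{whenever }\beta\in F,\ n\in\operatorname{dom}f_F,\ \xi\in E^n_\beta .$$
Passing to a subset of $F$ can only shrink the domain of $f_F$ and raise its values. So $\mathcal A$ is hereditary.

For (a), let $J$ be uncountable and homogeneous. For each $\xi<\omega_1$, choose $\beta_\xi\in J$ and $n_\xi$ with $\xi\in E_{\beta_\xi}^{n_\xi}$, and let $K_\xi$ be the finite set $E_{\beta_\xi}^{f_J(n_\xi)}$. Given a finite $u\subseteq\omega_1$, there is a finite $F\subseteq J$ with $\beta_\xi\in F$ and $f_F(n_\xi)=f_J(n_\xi)$ for all $\xi\in u$. Since $F\in\mathcal A$, the system $\mathcal C$ meets $\prod_{\xi\in u}K_\xi$. Compactness of $\prod_{\xi<\omega_1}K_\xi$ now gives a solution.

For (b), let $g$ be a solution, and let $C$ be the club of ordinals closed under $g$. For $\beta\in C$, let $h_\beta(n)$ be the least $k$ with $g[E^n_\beta]\subseteq E^k_\beta$. Each $h_\beta$ is non-decreasing. Let $\mathbb R$ consist of the finite $F\subseteq C$ such that
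$$h_\beta(n)\le f_F(n)\qquad\text{for all }\beta\in F\text{ and }n\in\operatorname{dom}f_F,$$
ordered by reverse inclusion. Restrictions of $g$ show that $\mathbb R\subseteq\mathcal A$.

To see that $\mathbb R$ is $\sigma$-linked, attach three data to $F\in\mathbb R$: its size $k$, an integer $N$ above $\Delta(F)$ and above all $h_\beta(4k^2)$ for $\beta\in F$, and the set $\{x_\beta\restriction N:\beta\in F\}$. Suppose $F$ and $F'$ have the same data. Then
$$\Delta(F\cup F')\cap N=\Delta(F)=\Delta(F').$$
So $f_{F\cup F'}$ extends $f_F=f_{F'}$. Its remaining values are at least $N$, and they occur at arguments below $4k^2$. Hence $F\cup F'\in\mathbb R$.

Every $\{\beta\}$ with $\beta\in C$ is a condition. So, below some condition, the union of the generic filter is an uncountable homogeneous set. ★

Lemma 3.1 alone does not give thinness, since a measure algebra might add a solution. We deal with this in two cases. The first uses a variant of amoeba forcing.

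**Lemma 3.2.** Suppose $[0,1]$ is a union of $\omega_1$ Lebesgue null sets. Then there is a thin family on $\omega_1$ to which a $\sigma$-linked forcing adds an uncountable homogeneous set.

**Proof.** Let $\lambda$ be Lebesgue measure, and let $N_\alpha$ $(\alpha<\omega_1)$ be increasing null sets covering $[0,1]$. Choose open $U_\alpha^n\supseteq N_\alpha$ with $\lambda(U^n_\alpha)<4^{-n}$, and write $U_F^n=\bigcup_{\alpha\in F}U_\alpha^n$. Let $\mathcal A$ consist of the finite $F$ with $\lambda(U_F^n)<2^{-n}$ for all $n$. It contains all singletons.

Order $\mathcal A$ by reverse inclusion. Given $F\in\mathcal A$ of size $k$, choose for each $n\le k$ a finite union $W_n$ of rational intervals and a rational $\epsilon_n$ such that
$$\lambda(U^n_F\setminus W_n)<\epsilon_n\qquad\text{and}\qquad\lambda(W_n)+2\epsilon_n<2^{-n}.$$
For $n>k$ we have $2k\cdot4^{-n}<2^{-n}$. So the union of two conditions with the same $k$, $W_n$ and $\epsilon_n$ is a condition. Thus $\mathcal A$ is $\sigma$-linked, and below some condition it adds an uncountable homogeneous set.

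If $\mathcal A$ is not thin, there are a Radon probability $\mu$ on $X(\mathcal A)$, a $\delta>0$, and an uncountable $K$ with $\mu(C_\alpha)>\delta$ for all $\alpha\in K$. Fix $n$ with $2^{-n}<\delta$. The $U^n_\alpha$ $(\alpha\in K)$ cover $[0,1]$, so $U_F^n\supseteq[0,1]$ for some finite $F\subseteq K$. For each $t\in[0,1]$, the set of $J$ with $t\in U^n_{J\cap F}$ has $\mu$-measure greater than $\delta$. By Fubini's theorem,
$$\delta\le\int\lambda(U^n_{J\cap F})\,d\mu(J)\le2^{-n},$$
a contradiction. ★

In the second case, we code the whole solution by one real.

**Lemma 3.3.** Suppose $[0,1]$ is not a union of $\omega_1$ null sets, and let $\mathcal C$ be a system with no solution. Then there is a system $\mathcal C'$ with the following properties.

a. No condition in a measure algebra forces $\mathcal C'$ to have a solution.

b. In any extension with the same $\omega_1$ in which $\mathcal C$ has a solution, some $\sigma$-centered forcing adds a solution of $\mathcal C'$.

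**Proof.** Fix almost disjoint infinite sets $a_{\xi\eta}\subseteq\omega$ for $\xi,\eta<\omega_1$. Consider quadruples
$$g:\omega_1\to\omega_1,\qquad r\subseteq\omega,\qquad k:\omega_1\to\omega,\qquad w:\omega_1\times\omega_1\times\omega\to\omega$$
which satisfy these requirements:

- $g$ is a solution of $\mathcal C$;
- $r\cap a_{\xi,g(\xi)}\subseteq k(\xi)$ for all $\xi$;
- $w(\xi,\eta,n)\in(r\cap a_{\xi\eta})\setminus n$ whenever $\eta\ne g(\xi)$.

Identify $r$ with its characteristic function, and the disjoint union of the four domains with $\omega_1$. A quadruple is then a function from $\omega_1$ to $\omega_1$. Any violation of the requirements, including the restrictions on the ranges, is visible in finitely many values. Let $\mathcal C'$ consist of the finite partial functions which exhibit no violation. In every extension with the same $\omega_1$, its solutions are exactly the above quadruples.

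For (b), let $g$ solve $\mathcal C$. Almost disjoint coding is $\sigma$-centered, and adds an $r$ such that $r\cap a_{\xi\eta}$ is finite iff $\eta=g(\xi)$. Suitable $k$ and $w$ then exist.

For (a), suppose otherwise. Restricting to a condition, we have a probability algebra which forces that $(\dot g,\dot r,\dot k,\dot w)$ is a solution. Let $\nu$ be the distribution of $\dot r$, a Borel probability on $\mathcal P(\omega)$. Let $R_\xi$ be the countable set of possible values of $\dot g(\xi)$.

For finite $u\subseteq\omega_1$, let $B_u$ be the set of $r\subseteq\omega$ with two properties. First, for each $\xi\in u$ there is exactly one $\eta\in R_\xi$ with $r\cap a_{\xi\eta}$ finite; call it $g_r(\xi)$. Second, $g_r\restriction u\in\mathcal C$. The set $B_u$ is Borel, and $\dot r$ is forced into it, so $\nu(B_u)=1$.

Either $\nu$ has a point mass, or it is Borel isomorphic to Lebesgue measure. In both cases the $\omega_1$ sets $B_u$ have a common point $r\in V$. Then $g_r$ solves $\mathcal C$ in $V$, a contradiction. ★

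**Theorem 3.4.** Let $\Gamma$ be one of the three classes, and suppose the bounded axiom for $\Gamma$ fails. Then there is a thin family on $\omega_1$ to which some forcing in $\Gamma$ adds an uncountable homogeneous set.

**Proof.** By Lemma 3.2, we may assume that $[0,1]$ is not a union of $\omega_1$ null sets. Take $\mathbb P\in\Gamma$ and antichains $A_\xi$ of size $\le\omega_1$ as in Lemma 3.0. List $A_\xi$ as $\{b_{\xi\eta}:\eta<\omega_1\}$, allowing repetitions. Put a finite partial function $\sigma$ in $\mathcal C$ iff $\{b_{\xi,\sigma(\xi)}:\xi\in\operatorname{dom}\sigma\}$ is linked. Then $\mathcal C$ has no solution, but $\mathbb P$ adds one.

Obtain $\mathcal C'$ from Lemma 3.3, and apply Lemma 3.1 to $\mathcal C'$ to get $\mathcal A$. By part (b) of these two lemmas, $\mathbb P$ followed by two ccc forcings adds an uncountable homogeneous set. This iteration is in $\Gamma$.

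Suppose $\mu$ is a Radon probability on $X(\mathcal A)$ with $\mu(C_\alpha)>0$ for uncountably many $\alpha$. Force with the measure algebra of $\mu$. The set $\{\alpha:[C_\alpha]\in\dot G\}$ is homogeneous, and some condition forces it to be uncountable. By Lemma 3.1(a), that condition forces $\mathcal C'$ to have a solution, contrary to Lemma 3.3(a). So $\mathcal A$ is thin. ★

## §4. Destroying Membership in $MS$ When $PFA$ or $MM$ Fails.

The antichains may now be large. In the case of $MM$, the choices made by the generic filter from countably many of them need not even lie in a countable set of $V$. So the method of Lemma 3.1 is not available.

Instead, our homogeneous set will consist of long sequences from $V$, and the generic filter will be read from the finitely many places where two of them differ. A coherent sequence of injections ensures that every uncountable homogeneous set yields information about every antichain. For related codings in the ccc setting, see [13,15].

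**Theorem 4.0.** Suppose $\mathbb P$ is proper, and some $\omega_1$ dense subsets of $\mathbb P$ are met by no filter. Then there are a thin family $\mathcal A$ and a $\mathbb P$-name $\dot{\mathbb Q}$ such that $\mathbb P*\dot{\mathbb Q}$ is proper and adds an uncountable homogeneous set. The same holds with "preserves stationary subsets of $\omega_1$" in place of "is proper".

**Proof.** Take maximal antichains $A_\gamma$ $(\gamma<\omega_1)$ as in Lemma 3.0, listed so that each occurs uncountably often. For functions with the same domain, $=^*$ will mean equality at all but finitely many places. Fix 1–1 functions $e_\beta:\beta\to\omega$ $(\beta<\omega_1)$ such that $e_\beta\restriction\alpha=^*e_\alpha$ whenever $\alpha<\beta$ (see [11], II.5.9). Let
$$D(\alpha,\beta)=\{\gamma<\min(\alpha,\beta):e_\alpha(\gamma)\ne e_\beta(\gamma)\}.$$

Fix a regular $\theta>\omega_1$ with $\mathcal P(\mathbb P)\in H_\theta$, and a map $\ell:\theta\to\mathbb P$ which takes every value unboundedly often. Let $T$ be the tree $\omega^{<\theta}$ of $V$. *In all extensions, $T$ will denote this ground model set.* It is closed under changing finitely many values.

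*The family.* Let $I=\omega_1\times T$. For $i=(\alpha,x)$ and $j=(\beta,y)$ in $I$, let
$$L(i,j)=\{\ell(\delta):\delta\in\operatorname{dom}x\cap\operatorname{dom}y,\ x(\delta)\ne y(\delta)\}.$$
Put a finite $F\subseteq I$ in $\mathcal A$ iff:

**(1)** Distinct members of $F$ have distinct first coordinates.

**(2)** If $i=(\alpha,x)$ and $j=(\beta,y)$ are in $F$, then $L(i,j)$ meets $A_\gamma$ for every $\gamma\in D(\alpha,\beta)$.

**(3)** $\bigcup_{i,j\in F}L(i,j)$ is linked.

This family is hereditary. Suppose $J\subseteq I$ is uncountable and $[J]^{\le4}\subseteq\mathcal A$. By (3), $L=\bigcup_{i,j\in J}L(i,j)$ is linked. By (1), the set $K$ of first coordinates of members of $J$ is uncountable.

Fix one of our antichains $A$, and let $E=\{\gamma:A_\gamma=A\}$. Then $E$ meets $D(\alpha,\beta)$ for some $\alpha,\beta\in K$. Otherwise, $\bigcup_{\alpha\in K}e_\alpha\restriction(E\cap\alpha)$ would be a 1–1 map from the uncountable set $E$ into $\omega$. By (2), $L$ meets $A$. So a linked set meets all the antichains, which is impossible. By Lemma 2.0(c), $\mathcal A$ is thin.

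*The forcing.* Let $G$ be $\mathbb P$-generic, and let $a_\gamma$ be the element of $G\cap A_\gamma$. In $V[G]$, let $\mathbb Q$ consist of the triples $q=(\beta,y,d)$ such that $(\beta,y)\in I$, the map $d:\beta\to\operatorname{dom}y$ is strictly increasing, and
$$\ell(d(\gamma))=a_\gamma\quad\text{and}\quad y(d(\gamma))=e_\beta(\gamma)\qquad\text{for all }\gamma<\beta .$$
We call $\beta$ the *height* of $q$. Note that $y\in V$, while $d$ need not be in $V$. Let $(\beta',y',d')\le(\beta,y,d)$ iff:

- $\beta'\ge\beta$, $d'\supseteq d$, and $\operatorname{dom}y'\ge\operatorname{dom}y$;
- $d'(\gamma)\ge\operatorname{dom}y$ whenever $\beta\le\gamma<\beta'$;
- $y'$ agrees with $y$ on $\operatorname{dom}y\setminus\operatorname{ran}d$.

In this situation $\operatorname{ran}d'\cap\operatorname{dom}y=\operatorname{ran}d$, and it follows that $\le$ is transitive.

If $s:\beta\to\omega$ and $s=^*e_\beta$, let $q[s]$ be the result of changing the value of $y$ at each $d(\gamma)$ to $s(\gamma)$. Only finitely many values change, so $q[s]\in T$.

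Each $q=(\beta,y,d)$ has an extension of any given countable height $\beta'>\beta$. To see this, work first in $V$. Extend $q[e_{\beta'}\restriction\beta]$ to a $y'\in T$ for which there are consecutive intervals $K_\gamma$ $(\beta\le\gamma<\beta')$ above $\operatorname{dom}y$, on each of which $\delta\mapsto(\ell(\delta),y'(\delta))$ takes every value in $\mathbb P\times\omega$. Then, in $V[G]$, choose $d'(\gamma)\in K_\gamma$ at which the value is $(a_\gamma,e_{\beta'}(\gamma))$.

Next, suppose $(\alpha,x,d_0)$ and $(\beta,y,d_1)$ have a common extension $(\eta,z,d)$. On $\operatorname{dom}x\cap\operatorname{dom}y$, both $x$ and $y$ agree with $z$ outside $\operatorname{ran}d$. The points of $\operatorname{ran}d$ in this common domain are the $d(\gamma)$ with $\gamma<\min(\alpha,\beta)$. There the values of $x$ and $y$ are $e_\alpha(\gamma)$ and $e_\beta(\gamma)$. Hence
$$L\big((\alpha,x),(\beta,y)\big)=\{a_\gamma:\gamma\in D(\alpha,\beta)\}\subseteq G .$$
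From a $\mathbb Q$-generic filter, select one condition $(\beta,y,d)$ of each height which occurs. The pairs $(\beta,y)$ then form a homogeneous set whose first coordinates are unbounded in $\omega_1^V$.

*Preservation of stationary sets.* Let $S\subseteq[\chi]^{\omega}$ be stationary in $V$. In the proper case, $S$ and the uncountable cardinal $\chi$ are arbitrary. In the other case, $\chi=\omega_1$ and $S\subseteq\omega_1$. We show that $S$ is stationary after forcing with $\mathbb Q$ over $V[G]$. In particular $\omega_1$ is preserved, so this will finish the proof.

We use an auxiliary extension. Let $Y:\theta\to\omega$ be generic over $V[G]$ for $T$, ordered by extension. All proper initial segments of $Y$ are in $T$. Since $|\mathbb P|<\theta$ and $T$ is $<\theta$-closed in $V$, Easton's lemma shows that $Y$ adds no sequences of length $<\theta$ of elements of $V[G]$.

Moreover, $S$ is stationary in $V[G][Y]=V[Y][G]$. Indeed, $S$ is stationary in $V[Y]$ because $T$ is countably closed in $V$. Also, $V[Y]$ has the same $H_\theta$ and the same countable sequences as $V$. So in $V[Y]$, the forcing $\mathbb P$ is still proper, or still preserves stationary subsets of $\omega_1$, as the case may be.

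**Claim.** The following holds in $V[G][Y]$. Let $q=(\beta,y,d)\in\mathbb Q$, let $s=^*e_\beta$ satisfy $q[s]\subseteq Y$, and let $O\in V[G]$ be dense open in $\mathbb Q$. Then there is a countable $\beta'>\beta$ such that, for every $s'=^*e_{\beta'}$ extending $s$, some $q'\le q$ in $O$ has height $\beta'$ and satisfies $q'[s']\subseteq Y$.

*Proof of the Claim.* Suppose not, and choose a counterexample $s_{\beta'}$ for each countable $\beta'>\beta$. The sequence of these lies in $V[G]$. So some $z\in T$, with $q[s]\subseteq z\subseteq Y$, forces over $V[G]$ that every $s_{\beta'}$ is a counterexample.

Let $y_1\in T$ be $z$ with its initial segment $q[s]$ replaced by $y$. Then $(\beta,y_1,d)\le q$. Take $q'\le(\beta,y_1,d)$ in $O$, of some height $\beta'>\beta$. The sequence $q'[s_{\beta'}]$ agrees with $z$ on $\operatorname{dom}z\setminus\operatorname{ran}d$, by the definition of the order. It agrees with $z$ on $\operatorname{ran}d$ because $s_{\beta'}\supseteq s$. Thus $q'[s_{\beta'}]$ is a condition of $T$ extending $z$. It forces $q'[s_{\beta'}]\subseteq\dot Y$, so it forces that $s_{\beta'}$ is not a counterexample. This contradiction proves the Claim.

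Now fix, in $V[G]$, a condition $q_0=(\beta_0,y_0,d_0)$ and a $\mathbb Q$-name $\dot f$ for a function from $\chi^{<\omega}$ to $\chi$. We must find $q^*\le q_0$ and a member of $S$ which $q^*$ forces to be closed under $\dot f$. This is an assertion about $V[G]$, so we may find the witnesses while working in $V[G][Y]$. We take $Y$ to extend $y_0$.

In $V[G][Y]$, choose a countable elementary submodel $M$ of a large $H_\kappa$ with $M\cap\chi\in S$. Require $M$ to contain $\mathbb Q$, $q_0$, $Y$, $\langle e_\beta:\beta<\omega_1\rangle$, and the relation "$q$ forces $\dot f(u)=\zeta$" of $V[G]$. Let $\eta=M\cap\omega_1$. For $\beta<\eta$ we have $e_\eta\restriction\beta\in M$, since it is a finite modification of $e_\beta$.

Replace the initial segment $y_0$ of $Y$ by $q_0[e_\eta\restriction\beta_0]$. This changes finitely many values. The new function is still in $M$, is still $T$-generic over $V[G]$, and gives the same extension. So we may assume that $q_0[e_\eta\restriction\beta_0]\subseteq Y$.

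List as $O_n$ $(n<\omega)$ the dense open subsets of $\mathbb Q$ which lie in $M\cap V[G]$. We construct a decreasing sequence of conditions $q_n=(\beta_n,y_n,d_n)\in M$ such that
$$q_{n+1}\in O_n\qquad\text{and}\qquad q_n[e_\eta\restriction\beta_n]\subseteq Y .$$
Given $q_n$, apply the Claim inside $M$ to $q_n$, $e_\eta\restriction\beta_n$ and $O_n$, and let $\beta_{n+1}<\eta$ be the resulting $\beta'$. Then use $s'=e_\eta\restriction\beta_{n+1}\in M$ to get $q_{n+1}\in M$.

For each $\alpha<\eta$, the set of conditions of height $\ge\alpha$ is one of the $O_n$. So $\sup_n\beta_n=\eta$. Let $\delta^*=\sup_n\operatorname{dom}y_n<\theta$, let $d^*=\bigcup_nd_n$, and put
$$q^*=(\eta,\ Y\restriction\delta^*,\ d^*).$$
Here $Y\restriction\delta^*\in T$, and $d^*\in V[G]$ because $Y$ adds no countable sequences. By construction, $Y(d^*(\gamma))=e_\eta(\gamma)$ for all $\gamma<\eta$, so $q^*\in\mathbb Q$. Also, $Y$ agrees with $y_n$ on $\operatorname{dom}y_n\setminus\operatorname{ran}d_n$, so $q^*\le q_n$ for all $n$.

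For each $u\in(M\cap\chi)^{<\omega}$, some $q_n$ decides $\dot f(u)$, and the value it decides is in $M$. Thus $q^*$ forces $M\cap\chi$ to be closed under $\dot f$, as required. ★

**Proof of Theorem 0.0.** In both versions, (1) implies (2) by Corollary 2.3, and (2) clearly implies (3).

If the bounded axiom for $\Gamma$ fails, then Theorem 3.4 and Lemma 2.0 refute (3) with a space of weight $\le\omega_1$. This proves the bounded version, and also the ccc case of the unbounded version. If $PFA$ or $MM$ fails, then Theorem 4.0 and Lemma 2.0 refute (3) for the corresponding class. ★

Since the proof of thinness in Theorem 4.0 used only four points at a time, we also get a form of these axioms which does not mention measures.

**Corollary 4.1.** $PFA$ is equivalent to the following statement: for every set $I$ and every $\mathcal E\subseteq[I]^4$, if some proper forcing adds an uncountable $J\subseteq I$ with $[J]^4\subseteq\mathcal E$, then such a $J$ already exists. The same statement for stationary set preserving forcings is equivalent to $MM$.

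**Proof.** Under the axiom, take a filter which decides every value of a name for a 1–1 map from $\omega_1$ into $J$. The decided values form the required set. If the axiom fails, take $\mathcal E=\mathcal A\cap[I]^4$, with $\mathcal A$ as in the proof of Theorem 4.0. ★
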